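# Cubic Suppression of the Kolmogorov–Sinai Entropy by Anderson Localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an upper bound on the Lyapunov spectrum of the disordered unitary circuits map at weak nonlinearity $g$. For every finite localization length, the disorder-averaged Kolmogorov–Sinai entropy per site is at most $g^{3-o(1)}$, uniformly in the size of large systems. Long-range network scaling is therefore impossible in the thermodynamic limit unless even the largest Lyapunov exponent is as small as $g^{3-o(1)}$. We also identify a diverging length: in most open chains much shorter than $g^{-2}$, the entropy is smaller than any power of $g$. The proof bounds the entropy by the number of missing approximate integrals of motion and shows that they are missing only near rare double resonances.

---

Weakly nonintegrable lattices slow down in two ways, depending on whether the perturbation couples their actions into a long-range network (LRN) or a short-range network (SRN) [1]. Malishava and Flach separated the two classes by the Lyapunov spectrum [2]. In a LRN all exponents remain comparable to the largest one. In a SRN the rescaled Kolmogorov–Sinai (KS) entropy $\kappa$ vanishes at the integrable limit, and a second, diverging length scale appears.

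Zhang, Lando, Dietz and Flach found numerically that disorder drives a unitary circuit of 200 sites from the first class to the second when the localization length $\xi$ is reduced [3]. They expected the SRN to prevail for every finite $\xi$ in infinite systems, and left the case of large $\xi$ open. Recent simulations at $g=0.0075$ still give LRN values of $\kappa$ down to $\xi\approx2$ [4].

The closest theory is Basko's picture of chaotic spots, in which chaos needs two overlapping resonances and has a probability per site quadratic in the nonlinearity [5]; see also [6]. That picture is not rigorous. De Roeck, Huveneers and Prośniak proved that decorrelation is slower than any power law in a disordered Klein–Gordon chain at fixed hopping [7]. Their result does not concern Lyapunov exponents, and they note that their small-denominator argument does not cover Schrödinger-type chains. General upper bounds on the entropy of coupled maps [9] do not use localization. To our knowledge, nothing better than the elementary bound $2g$ per site has been proved for the present model. Our objective is to gain two more powers of $g$, at every finite $\xi$.

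We use the map of Ref. [3] on a ring with an even number $N$ of complex amplitudes,

$$U=G\circ U_0,\qquad U_0=D\,C^{\rm even}C^{\rm odd}.\tag{1}$$

The two layers consist of gates $\begin{pmatrix}\mathcal C&\mathcal S\\-\mathcal S&\mathcal C\end{pmatrix}$ on neighboring sites, with $\mathcal C=\cos\theta$ and $\mathcal S=\sin\theta$. The operators $D$ and $G$ commute and multiply $\psi_n$ by $e^{i\epsilon_n}$ and $e^{ig|\psi_n|^2}$, respectively. The phases $\epsilon_n$ are independent and uniform. The localization length is finite and nonzero exactly when $0<|\mathcal S|<1$ [10]. An open chain is obtained by replacing the gate $(N,1)$ with the identity.

Initial states are uniform on the sphere $\sum_n|\psi_n|^2=N$; other norm densities only rescale $g$. We write $\langle\cdot\rangle$ for this thermal average, and $\mathbb E,\mathbb P$ for the disorder. Let $\Lambda_1\ge\dots\ge\Lambda_N\ge0$ be the upper half of the infinite-time Lyapunov spectrum. The KS entropy, given by Pesin's formula, and its rescaled version are

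$$h_N=\Big\langle\sum_{i=1}^N\Lambda_i\Big\rangle,\qquad \kappa=\frac1{N-1}\sum_{i=2}^N\frac{\Lambda_i}{\Lambda_1}.\tag{2}$$

Ergodicity is not assumed.

**Theorem.** *Fix $\theta$ with $0<|\sin\theta|<1$, and fix $a,A>0$. There is $g_0>0$ such that the following holds for $0<g<g_0$.*

*(i) For every ring with $N\ge g^{-2}$,*
$$\mathbb E\,h_N\le N g^{3-a}.\tag{3}$$

*(ii) For every open chain with $\ln^4 g\le N\le g^{-2}$,*
$$\mathbb P\big(h_N>g^A\big)\le N g^{2-a}.\tag{4}$$

Since the exponents are ordered, Eq. (3) bounds the bulk of the spectrum: $\mathbb E\langle\Lambda_{\lceil\rho N\rceil}\rangle\le g^{3-a}/\rho$ for $0<\rho\le1$. By Markov's inequality it also gives, for every $\nu<3$,

$$\operatorname{Prob}\big(\Lambda_1\ge g^{\nu}\ \text{ and }\ \kappa\ge g^{3-\nu-2a}\big)\le2g^a,\tag{5}$$

where the probability refers to both disorder and initial state. This holds uniformly in $N\ge g^{-2}$, so the thermodynamic limit may be taken first. If $\Lambda_1$ follows any power law with $\nu<3$, then $\kappa$ vanishes as a power of $g$ and the system is a SRN, however large $\xi$ is. For comparison, the powers fitted to $\Lambda_1$ in the two classes of the ordered map are about $1/2$ and $3/2$ [2].

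Part (ii) needs no information on $\Lambda_1$. It shows that power-law chaos typically requires a length of at least $g^{-2+o(1)}$. This is the upper bound on the probability of chaos that Basko's picture predicts.

The proof has three steps.

1. Two independent resonances of width $\delta$ occur near a given site with probability at most $\delta^{2-o(1)}$ (Appendices A and B).
2. Away from double resonances with $\delta=g^{1-a}$, there is one approximate integral per mode (Appendix C). An isolated resonance destroys one action, but its pendulum energy replaces it.
3. Each missing integral costs at most $g$, up to logarithms, in entropy (Appendix D).

Appendix E combines them.

Let us state what is not proved. We have no lower bound on $\Lambda_1$, so the conclusion $\kappa\to0$ is conditional in the way that Eq. (5) displays. The chaotic-spot picture suggests that the exponent 3 is optimal, but we prove only the upper bound. We do not establish the exponential shape of the spectrum fitted in Refs. [2,3]. Finally, $g_0$ is not explicit and may be very small for large $\xi$, so LRN behavior at moderate $g$ [3,4] is compatible with the theorem.

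## Appendix A: Normal modes

Consider a linear open chain of $L$ sites. Allow each gate $(n,n+1)$ its own entries $\mathcal C_n,\mathcal S_n$, close to $\mathcal C,\mathcal S$. Solve $U_0\phi=e^{i\omega}\phi$ from the left end, and let $b_n(\omega)$ be the ratio of output to input of the gate $(n,n+1)$ at site $n$. Eliminating the amplitudes at one gate gives

$$b_1=e^{i(\omega-\epsilon_1)},\quad b_{n+1}=e^{i(\omega-\epsilon_{n+1})}\Theta_n(b_n),\quad \Theta_n(b)=\frac{\mathcal C_n-b}{1-\mathcal C_nb},\tag{A1}$$

together with $|\phi(n+1)/\phi(n)|=|1-\mathcal C_nb_n|/|\mathcal S_n|$. The eigenphases $\omega_k$ are the $L$ solutions of $b_L=1$. This also defines them for odd $L$. Differentiation yields, for normalized eigenvectors $\phi_k$,

$$\partial_\omega\arg b_n=\sum_{x\le n}\frac{|\phi(x)|^2}{|\phi(n)|^2}\in[1,e^{Cn}],\qquad\frac{\partial\omega_k}{\partial\epsilon_x}=|\phi_k(x)|^2.\tag{A2}$$

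Localization is known for this model [11], and spectral averaging gives the form we need. Take equal gates and $y<x$. With the other phases fixed, each $\omega$ is an eigenphase for exactly one $\epsilon_x$. By (A2), integrating $\sum_k|\phi_k(x)|^2f(\omega_k)$ over $\epsilon_x$ therefore gives $\int f\,d\omega$. Choose $f=|\phi(y)/\phi(x)|$, which does not depend on $\epsilon_x$. At fixed $\omega$ the $b_n$ are independent and uniform, so

$$\mathbb E\sum_k|\phi_k(x)\phi_k(y)|=q^{|x-y|},\qquad q=\int_0^{2\pi}\frac{|\mathcal S|}{|1-\mathcal Ce^{it}|}\frac{dt}{2\pi}<1.\tag{A3}$$

The last inequality follows from Cauchy–Schwarz, because the square of the integrand is a nonconstant Poisson kernel.

## Appendix B: Probability of double resonances

The *$m$-point density* is the density of the expected number of ordered $m$-tuples of distinct eigenphases. We need to bound it everywhere, including where eigenphases nearly coincide. For two fixed energies in the Anderson model, see Klopp [8]. We first randomize the gates slightly and then remove this extra randomness.

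### 1. Random gates

**Lemma 1.** *Let the $\ln|\mathcal S_n|$ be independent and uniform within distance $w\le w_0(m,\theta)$ of $\ln|\mathcal S|$. Then the $m$-point density is at most $C(L/w)^{3m^2}$, with $C=C(m,\theta)$.*

*Proof.* We use induction on $m$. The cases $m=0$ and $L=1$ are trivial.

*Spectral coordinates.* As a function of $z=e^{i\omega}$, $b_n$ is a Blaschke product vanishing at $0$. Hence

$$\cot\big(\tfrac12\arg b_n\big)=\sum_{j=1}^nq_j\cot\frac{\omega-\mu_j}2,\qquad q_j>0,\quad\sum_jq_j=1,$$

where the $\mu_j$ are the eigenphases of the first $n$ sites. Read backwards, (A1) is the Schur algorithm. By Geronimus's theorem [12], the Verblunsky coefficients $\alpha_k$ of $\sum_jq_j\delta_{e^{i\mu_j}}$ have moduli $|\mathcal C_{n-1}|,\dots,|\mathcal C_1|,1$ and independent uniform arguments. We use two known facts.

- The Killip–Nenciu Jacobian [13] is
$$d\arg\alpha_{n-1}\prod_{k=0}^{n-2}\frac{d^2\alpha_k}{1-|\alpha_k|^2}=\text{const}\,\prod_jd\mu_j\;\frac{dq_1\cdots dq_{n-1}}{q_1\cdots q_n}.$$
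The left side is flat in the arguments and in the $\ln|\mathcal S_k|$.
- The number $(1-|\alpha_k|^2)^{1/2}$ is the ratio of the minimal $L^2$ norms of monic polynomials of degrees $k+1$ and $k$ [12]. So multiplying the weights by factors in $[e^{-t},e^t]$ changes each $\ln|\mathcal S_k|$ by at most $t$.

*Splitting the chain.* Fix a gate $(n,n+1)$, and let $\tilde b$ be the ratio at site $n+1$ computed from the right end. The eigenvalue condition is $\tilde b\,\Theta_n(b_n)=1$.

Take an independent uniform $\zeta$ on the unit circle and put $b=\zeta b_n$. Write $\Theta_n(\bar\zeta b)=\zeta'\mathcal N(b)$, where the disk automorphism $\mathcal N$ fixes $1$, and absorb $\zeta'$ into $\tilde b$. By rotation invariance, $b$, $\tilde b$ and $\mathcal N$ are independent, and $b,\tilde b$ keep their laws. The condition becomes

$$\cot\big(\tfrac12\arg b\big)+X\cot\big(\tfrac12\arg\tilde b\big)=Y,\qquad X+iY=\frac{1+\mathcal C_n\zeta}{1-\mathcal C_n\zeta}.$$

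Here $\mathcal S_n^2=4X/[(1+X)^2+Y^2]$. On the allowed range of $\mathcal S_n$, the law of $(X,Y)$ is proportional to $\mathcal S_n^2\,dX\,dY/X^2$.

Multiply the condition by an independent factor $P$ with $\ln P$ uniform in $[-w,w]$. Collecting the poles of both halves, we get

$$\Omega(\omega):=\sum_{j=1}^Lp_j\cot\frac{\omega-\mu_j}2=y.\tag{B1}$$

By the first fact, the law of $(\mu,p,y)$ is

$$c_{L,n}\,w^{-L}\,\frac{\mathcal S_n^2}{PX}\,\mathbf 1_{W_w}\,dy\prod_j\frac{d\mu_j\,dp_j}{p_j},$$

where $W_w$ denotes the $L$ constraints on the gates and on $P$. The factor $\mathcal S_n^2/(PX)$ lies between two positive constants.

Let $S$ be a set of $m-1$ poles. By the second fact, moving $y$ and the $\ln p_j$, $j\in S$, by at most $w/(CL)$ maps $W_w$ into $W_{w'}$, where $w'=w(1+1/L)$. Also $(w'/w)^L\le e$. Averaging over these moves bounds the joint density by

$$C(L/w)^m\prod_{j\in S}p_j^{-1}\times\big[\text{density of }(\mu,p_{S^c})\text{ in the }w'\text{ ensemble}\big].\tag{B2}$$

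*Counting tuples.* Call a tuple $\lambda_1,\dots,\lambda_m$ of eigenphases *admissible at $n$* if the eigenvector of $\lambda_1$ has $|\phi(n)|^2\ge1/(CL)$ and if $|1-b(\lambda_i)|\ge1/(2m)$ for all $i$. Every tuple meets the first condition for some $n<L$. It meets the second with probability at least $1/2$ over $\zeta$. So it suffices to count admissible tuples and sum over $n$.

For an admissible tuple both cotangents are bounded at each $\lambda_i$. Equation (A2) then gives

$$|\Omega'(\lambda_1)|\le CL,\qquad\operatorname{dist}(\lambda_i,\mu_j)\ge e^{-CL}.\tag{B3}$$

Put $p_0=\sum_jp_j$, and define vectors $e_i\in\mathbb R^{L+1}$ with entries $\sqrt{p_0}$ and $\sqrt{p_j}\cot\frac{\lambda_i-\mu_j}2$. The cotangent subtraction formula and (B1) show that they are orthogonal, with $|e_i|^2=2|\Omega'(\lambda_i)|$. By Cauchy–Binet, their squared $m\times m$ minors containing the first column sum to $\prod_i|e_i|^2\sum_ip_0/|e_i|^2$. With (B3), this gives

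$$1\le CL\sum_{|S|=m-1}\frac{D_S^2\prod_{j\in S}p_j}{\prod_i|\Omega'(\lambda_i)|},\tag{B4}$$

where $D_S$ is the determinant with rows $\big(1,(\cot\frac{\lambda_i-\mu_j}2)_{j\in S}\big)$.

Insert (B4) into the count and fix $\mu$ and $p_{S^c}$. When $D_S\ne0$, the linear equations $\Omega(\lambda_i)=y$ determine $(y,p_S)$ from $\lambda$, and

$$|D_S|\,dy\,dp_S=\prod_i|\Omega'(\lambda_i)|\,d\lambda.$$

By (B2), the density of admissible tuples is at most $CL(L/w)^m\,\mathbb E_{w'}\sum_S|D_S|$, restricted to the distances in (B3).

The poles are the eigenphases of two independent chains. By induction their $(m-1)$-point density is at most $C(L/w)^{3(m-1)^2}$. Expand $D_S$. Each integration over a pole gives at most $C\int_{e^{-CL}}^\pi dt/t\le CL$. After summing over $n$, the total power of $L/w$ is at most $3(m-1)^2+2m+1\le3m^2$. ∎

### 2. Equal gates

**Lemma 2.** *Given $m$ and $A'$, there are $C,L_0$ such that the following holds for equal gates, $L\ge L_0$ and $0<\tau<1/C$. There is an event $\mathcal G$ with $\mathbb P(\mathcal G^c)\le CL\tau^{A'}$ such that the $m$-point density restricted to $\mathcal G$ is at most $C(L/\tau)^{6m^2}$.*

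*Proof.* Fix $m$ arcs with endpoints $z_1,\dots,z_{2m}$. We shall compensate a small change of the gates by a change of the phases that preserves $b_L$ at these endpoints.

Let $T=T_r\cdots T_1$ be a product of consecutive Möbius steps (A1), and let $\mathsf k$ generate the rotations of the disk. The vectors

$$T^{-1}\partial_{\epsilon_n}T=-\mathrm{Ad}(T_n\cdots T_1)^{-1}\mathsf k\tag{B5}$$

are Laurent polynomials in $z$ with values in $\mathfrak{sl}_2(\mathbb C)$. Reduce them modulo $\prod_i(z-z_i)$. They then lie in $\mathfrak{sl}_2\otimes\mathcal A$, where $\mathcal A=\mathbb C[z]/\prod_i(z-z_i)$. We identify $\mathcal A$ with $\mathbb C^{2m}$ through the coefficients of the remainder. This is smooth in the $z_i$, even when some coincide.

*The vectors span.* Let $W$ be the span of (B5) over all lengths and all phases. Prepending a step shows that $W$ is invariant under the inverse of every step, and hence under the group that the steps generate. Quotients of two steps with different phases give all rotations about $0$ and about $\mathcal C\ne0$. These generate all constant disk automorphisms.

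Thus $W=\mathfrak{sl}_2\otimes V$ for a subspace $V\subset\mathcal A$. The space $W$ is then also invariant under rotation by $\omega$, which acts as $\mathrm{diag}(z,1,z^{-1})$. Hence $zV\subset V$. The first vector in (B5) is constant, so $1\in V$ and $V=\mathcal A$.

If the vectors of one phase sequence do not span, we can therefore append steps to increase their rank. So some finite sequence spans. By compactness in the $z_i$, there is a common length $r_0$ for which the determinant of $\Xi\Xi^*$ has maximum over the phases at least $c>0$. Here $\Xi$ is the matrix with columns (B5).

*They span with high probability.* We use the Remez inequality [14]: a trigonometric polynomial of bounded degree, in boundedly many variables, with maximum at least $c$, has modulus below $2\tau$ on a set of measure at most $C\tau^{c'}$.

Take $r_1$ independent stretches of length $r_0$, and a net of mesh $\tau/C$ in $(z_i)$. The probability that some $(z_i)$ makes all $r_1$ determinants smaller than $\tau$ is at most $C\tau^{c'r_1-2m}$. For large $r_1$ this is at most $C\tau^{A'}$.

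Partition the steps into windows of length between $r_0r_1$ and $2r_0r_1$. We obtain an event $\mathcal G$ of the stated probability on which $\Xi\Xi^*\ge\tau/C$ in every window, for all $(z_i)$.

*Compensation.* Deform the gates by $\ln|\mathcal S_n|=\ln|\mathcal S|+to_n$, with $0\le t\le1$ and $|o_n|\le w$. In each window let the phases follow

$$\dot\epsilon=-\operatorname{Re}\big[\Xi^*(\Xi\Xi^*)^{-1}\,T^{-1}\partial_tT\big].$$

The expression without the real part solves the equations $dT(z_i)/dt=0$. These equations are real, so its real part solves them too.

The velocity is $O(w/\tau)$ and its derivative in $\epsilon$ is $O(w/\tau^2)$. Choose $w=\tau^2/(C'L)$ with $C'$ large. Then the flow from $\mathcal G$ exists up to $t=1$, is injective, and has total Jacobian in $[1/2,2]$.

Along the flow no eigenphase crosses an endpoint, so the number of tuples in the product of the arcs is preserved. Its expectation on $\mathcal G$ is thus at most twice that for the deformed gates. Average over the $o_n$ and apply Lemma 1. ∎

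Write $\|t\|$ for the distance from $t$ to $2\pi\mathbb Z$.

**Corollary 3.** *Fix $M$ and $a>0$, and consider integer vectors with $|\sigma|_1\le2M+2$. For $L\ge L_0$, the following event has probability at most $CL^C\delta^{2-a}$: either two linearly independent vectors satisfy $\|\sigma\cdot\omega\|<2\delta$, or one nonzero vector satisfies $\|\sigma\cdot\omega\|<2\delta^2$.*

*Proof.* At most $m=4M+4$ eigenphases are involved. Either condition defines a subset of their torus of measure $O(\delta^2)$. Apply Lemma 2 with $\tau=\delta^{a/(6m^2)}$ and $A'=12m^2/a$. ∎

## Appendix C: Approximate integrals of motion

We may assume $a<1/4$ and $A\ge4$. Put $\ell=\lceil\ln^2g\rceil$, $\delta=g^{1-a}$ and $R=2M\ell$. The order $M$ will be fixed in Appendix D. The sign $\lesssim$ hides constants and powers of $\ell$ that depend on $\theta,a,A,M$. *Negligible* means $O(g^p)$ for every $p$.

Cut the ring at even gates into blocks of lengths between $g^{-2}/3$ and $g^{-2}$. In part (ii), the chain is a single block with no cuts. Let $\phi_k,\omega_k,c_k$ be the modes, eigenphases and amplitudes of a block, regarded as an open chain. Let the center $x_k$ be a maximum point of $|\phi_k|$.

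Call the block *localized* if $|\phi_k(x)\phi_k(y)|\le q^{\ell/2}$ for all $k$ and all $|x-y|\ge\ell$. By (A3), this fails with negligible probability. We construct integrals only in localized blocks. There each $\phi_k$ is negligible at distance $\ell$ or more from $x_k$. By orthonormality, an interval of length $O(\ell)$ contains $O(\ell)$ centers.

### 1. Normal form

We use the standard Lie-series method. Set

$$\{F,H\}=i\sum_k(\partial_{c_k}F\,\partial_{\bar c_k}H-\partial_{\bar c_k}F\,\partial_{c_k}H),\qquad L_HF=\{F,H\},\qquad\mathcal U_0F=F\circ U_0.$$

The map $G$ is the time-$g$ flow of $V=\frac12\sum_n|\psi_n|^4$. Let $V'$ keep the monomials of $V$ whose centers lie within $2\ell$ of each other. Its coefficients are bounded, and those of $V-V'$ are negligible.

A monomial $c^\alpha\bar c^\beta$ with $|\alpha|=|\beta|=s+1$ has *order* $s$ and *index* $\sigma=\alpha-\beta$. The operator $\mathcal U_0$ multiplies it by $e^{i\sigma\cdot\omega}$. Call $\sigma\ne0$ *resonant* if $|\sigma|_1\le2M+2$, the centers in its support lie within $R$ of each other, and $\|\sigma\cdot\omega\|<\delta$.

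We claim that there are real polynomials $\chi,Z$, with terms of orders $1,\dots,M$, such that modulo higher orders

$$e^{-L_\chi}\,\mathcal U_0e^{gL_{V'}}\,e^{L_\chi}=\mathcal U_0e^{L_Z}.\tag{C1}$$

All indices in $Z$ are zero or resonant. Monomials of order $s$ in $\chi$ and $Z$ have spatial diameter at most $2s\ell$ and coefficients $\lesssim g^{as}$.

To see this, put $Y=\chi-\mathcal U_0^{-1}\chi$. The Baker–Campbell–Hausdorff (BCH) formula gives $Z=Y+gV'+{}$brackets of $\chi,Y,gV'$. Each bracket contains $Y$ or $gV'$, since $Z$ vanishes when both do. At order $s$, choose $Y_s$ to cancel the terms with nonzero, nonresonant index. Recover $\chi_s$ by dividing by $1-e^{-i\sigma\cdot\omega}$.

A bracket adds orders, at most adds diameters, and costs a power of $\ell$ in the coefficients. Induction therefore gives $Y_s,Z_s\lesssim\delta(g/\delta)^s$ and $\chi_s\lesssim(g/\delta)^s=g^{as}$, which proves the claim.

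### 2. Choice of integrals

Call a mode *regular* if its center is farther than $10R$ from the cuts, and if all resonant vectors whose support comes within $R$ of its center are proportional and satisfy $\|\sigma\cdot\omega\|\ge\delta^2$.

For each regular mode in no resonant support, take the function $|c_k|^2$.

Next let $S$ be a resonant support all of whose modes are regular, and let $\sigma$ be its primitive direction. Take the $|S|-1$ functions $\sum_{k\in S}\alpha_k|c_k|^2$, with $\alpha$ running through an orthonormal basis of $\sigma^\perp$.

One more function is needed for $S$. For small $\delta$, there is a single rational $r$ such that $jr\in\mathbb Z$ for all resonant multiples $j\sigma$, and

$$\Delta=\sigma\cdot\omega-2\pi r\quad\text{satisfies}\quad g^2\le|\Delta|\le\delta.$$

Choose $k_0\in S$ and put $J=|c_{k_0}|^2/\sigma_{k_0}$. Let $Z_S$ be the part of $Z$ containing variables of $S$. Define the pendulum energy $H$, up to order $M$, by

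$$e^{L_H}=e^{\Delta L_J}e^{L_{Z_S}}.$$

The BCH series converges because $\Delta$ is small and $L_J$ multiplies monomials by bounded numbers. The quadratic part of $H$ is $\Delta J$, and its terms of order $s$ are $\lesssim g^{as}$.

By regularity, $H$ depends on modes outside $S$ only through actions of modes that lie in no resonant support. So $H$ and $Z_S$ commute with $Z-Z_S$. Write $\mathcal U_0=\mathcal U_0'e^{\Delta L_J}$. Since $jr\in\mathbb Z$, the operator $\mathcal U_0'$ fixes $H$. Every factor of

$$\mathcal U_0e^{L_Z}=\mathcal U_0'\,e^{L_H}e^{L_{Z-Z_S}}$$

therefore fixes $H$, up to order $M$.

Denote all the chosen functions by $f_j$. They commute with each other and are fixed by $\mathcal U_0e^{L_Z}$ up to order $M$. Let $F_j$ be $e^{L_\chi}f_j$ truncated at order $M$, and put $E_j=F_j\circ U-F_j$, where $U$ is the full map. In every thermal $L^p$ norm with $p<\infty$,

$$\|\nabla F_j\|_p\lesssim1,\qquad\|\{F_j,F_l\}\|_p+\|\nabla E_j\|_p\lesssim g^{aM}.\tag{C2}$$

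Indeed, $F_j$ has $\lesssim1$ monomials, and the amplitudes have bounded moments. Since $e^{L_\chi}$ preserves brackets, $\{F_j,F_l\}$ contains only orders above $M$.

For $E_j$, first replace $U$ by the block map. This changes the output only at the cuts, where the modes in $F_j$ are negligible. Then expand $F_j\circ G$ in $g$ to order $M$. The remainder and its gradient are $\lesssim g^{M+1}$, because the flow of $V$ preserves the thermal measure and its derivative on the block is at most $1+2g\max_n|\psi_n|^2$. Finally replace $V$ by $V'$. By (C1), only orders above $M$ survive.

### 3. Independence

**Lemma 4.** *There is $B=B(a,A)$, independent of $M$, such that for large $M$ the integrals of a block satisfy*

$$\Big|\sum_j\alpha_j\nabla F_j\Big|\ge g^B|\alpha|\quad\text{for all real }\alpha,\tag{C3}$$

*outside a set of thermal probability $O(g^A)$.*

*Proof.* We first treat the $f_j$. Outside a set of the allowed size, $g^A\le|c_k|\le\ell$ for all modes of the block.

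For each $H$, write its $O(\ell)$ amplitudes as $\sqrt u\,\hat c$ with $|\hat c|=1$. The variable $u$ is independent of $\hat c$ and has bounded density. Except with probability $\lesssim g^{2A}$, we have $u\le\ell^2$ and $|\hat c_k|\ge g^A$ on $S$. Then

$$\Gamma(u):=\sum_{k\in S}\frac{\sigma_k}{c_k}\frac{\partial H}{\partial\bar c_k}=\Delta+\sum_{s=1}^M\Gamma_su^s,\qquad|\Gamma_s|\lesssim g^{as-A}.$$

We have $|\Gamma(0)|\ge g^2$, and $|\Gamma|\le g^{-A}$ on the circle $|u|=g^{-a/2}$. By Jensen's formula, $\Gamma$ has at most $n_0=4(A+2)/a$ zeros in $|u|\le g^{-a/4}$. With probability $1-O(g^{2A})$, the actual $u$ is at distance at least $g^{2A}$ from all zeros. Factorizing $\Gamma$ then gives

$$|\Gamma(u)|\ge g^{B_1},\qquad B_1=3+(2A+1)n_0.$$

A union bound covers the at most $g^{-2}$ pendulums of the block.

Now take a real combination of the $f_j$ whose gradient has length at most one. Its components on $S$ are $2c_k(\alpha_k+\alpha_Hc_k^{-1}\partial_{\bar c_k}H)$, with $\sum_k\sigma_k\alpha_k=0$. Dividing by $c_k$ and pairing with $\sigma$ gives $|\alpha_H|\lesssim g^{-A-B_1}$. The individual components then bound all other coefficients by $\lesssim g^{-2A-B_1}$. So the $f_j$ satisfy (C3) with exponent $B_1+2A+2$.

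To pass to the $F_j$, let $\Phi$ be the time-one flow of $\chi$. It preserves volume and norm, and hence the thermal measure. Suppose $\max_k|c_k|\le\ell$. The coefficient bounds keep the flow within $\max_k|c_k|\le2\ell$, and row and column sums give $\|D\Phi-1\|\lesssim g^a$. Taylor's formula along the flow gives $|\nabla F_j-\nabla(f_j\circ\Phi)|\lesssim g^{aM}$. Applying the result for the $f_j$ at the point $\Phi(c)$ proves (C3) with $B=B_1+2A+3$, provided $aM\ge B+2$. ∎

## Appendix D: Entropy bound

Fix $M$ with $aM\ge3A+2B+2$. Let $\mathcal D$ be $N$ minus the total number of integrals $F_j$.

**Proposition 5.** *For every disorder realization,* $\;h_N\lesssim g\mathcal D+Ng^A$.

*Proof.* We measure volume growth in a metric adapted to the integrals. Put $\eta=g^{A+B}$, and let $X_j=\frac i2\nabla F_j$ be the Hamiltonian vector field of $F_j$. On real tangent vectors define the positive quadratic form

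$$Q_\psi(v)=\eta^{-2}\sum_jdF_j(v)^2+\min_\alpha\Big[\Big|v-\sum_j\alpha_jX_j\Big|^2+\eta^2|\alpha|^2\Big].\tag{D1}$$

The minimizer $\alpha(v)$ and the residual $\bar v=v-\sum_j\alpha_jX_j$ are linear in $v$, and $X_j\cdot\bar v=\eta^2\alpha_j$.

Let $v_i$ be a $Q_\psi$-orthonormal basis of the unstable Oseledets space. The sum of positive exponents is the volume growth rate of this space. A change of metric adds only a bounded coboundary. Using $\ln\det\le\operatorname{tr}-\dim$, we get

$$h_N\le\frac12\Big\langle\sum_i\big[Q_{U\psi}(DU\,v_i)-Q_\psi(v_i)\big]\Big\rangle.\tag{D2}$$

The chain rule and symplecticity give

$$dF_j|_{U\psi}(DU\,v)=dF_j(v)+dE_j(v),\qquad X_j(U\psi)=DU\,(X_j+X_{E_j}).$$

Use the same $\alpha$ as a trial vector at $U\psi$, and put $e=\sum_j\alpha_jX_{E_j}$. Then

$$Q_{U\psi}(DU\,v)-Q_\psi(v)\le\eta^{-2}\sum_j\big[2\,dF_j(v)\,dE_j(v)+dE_j(v)^2\big]+|DU(\bar v-e)|^2-|\bar v|^2.\tag{D3}$$

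Say that a real linear functional $\lambda$ has *size* at most $\beta$ if $|\lambda(v)|\le\beta\,Q_\psi(v)^{1/2}$ for all $v$. Bessel's inequality then gives $\sum_i\lambda(v_i)^2\le\beta^2$. By (D1), $dF_j$ has size at most $\eta$, and each real component of $U_0\bar v$ has size at most $1$.

We have $dE_j(v)=dE_j(\bar v)+\sum_l\alpha_l\{E_j,F_l\}$. Only $O(g^{-2})$ terms are nonzero, because $E_j$ involves at most three blocks. By (C2), $dE_j$ has size $\lesssim\eta^{-1}g^{aM-1}$ in every $L^p$. The same holds for each component of $U_0e$. Finally, for every tangent vector $v$,

$$|DU\,v|^2\le\sum_n\big(1+2g|(U_0\psi)_n|^2\big)^2|(U_0v)_n|^2.$$

Sum (D3) over $i$ and average. By Cauchy–Schwarz, all terms containing $E_j$ contribute $\lesssim N\eta^{-2}g^{aM-1}\le Ng^A$. Sites with $|(U_0\psi)_n|^2>\ell$ contribute a negligible amount per site. Hence

$$h_N\lesssim g\Big\langle\sum_i|\bar v_i|^2\Big\rangle+Ng^A.\tag{D4}$$

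Call a block *good* at $\psi$ if (C3) holds and its matrix $\{F_j,F_l\}$ has norm at most $\eta^2$. By Lemma 4, (C2) and Markov's inequality, this fails with thermal probability $\lesssim g^A$.

In a good block with $k$ integrals, the vectors $\nabla F_j$ and $X_j$ span a space of dimension $2k$. This is because their mutual scalar products are the small Poisson brackets. Each unit vector $\hat n$ in this space has expansion coefficients of norm $O(g^{-B})$. We also have

$$X_j\cdot\bar v=\eta^2\alpha_j,\qquad\nabla F_j\cdot\bar v=dF_j(v)-\sum_l\{F_j,F_l\}\alpha_l.$$

Both families have Euclidean norm at most $2\eta\,Q_\psi(v)^{1/2}$. So the functional $v\mapsto\hat n\cdot\bar v$ has size $O(\eta g^{-B})=O(g^A)$. For every other unit vector its size is at most $1$.

Expand $|\bar v_i|^2$ in an orthonormal basis adapted to these spaces and apply Bessel's inequality. This gives $\langle\sum_i|\bar v_i|^2\rangle\lesssim\mathcal D+Ng^A$. Together with (D4), it proves the proposition. ∎

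## Appendix E: Counting the missing integrals

In a localized block, an integral is missing only for modes within distance $R$ of an irregular mode. Suppose that a mode centered at $x$ violates the resonance condition for regularity. The one or two offending vectors involve $m\le4M+4$ modes, all centered within $2R$ of $x$.

Restrict these modes to an open subchain of length $O(\ell)$ that contains every site of the block within $2R+\ell+2$ of $x$. Up to negligible errors, they remain orthonormal eigenvectors. Expand them in the exact eigenbasis of the subchain. By Cauchy–Binet, the coefficient matrix has an $m\times m$ minor of modulus at least $\ell^{-C}$. It thus has $m$ entries of modulus at least $\ell^{-C'}$ in distinct rows and columns.

Each such entry, multiplied by the difference of the corresponding eigenvalues, is negligible. The $m$ eigenphases are therefore negligibly close to $m$ distinct eigenphases of the subchain, and the event of Corollary 3 occurs there. Its probability is $\lesssim\delta^{2-a}\le g^{2-3a}$.

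Each cut removes $O(\ell)$ integrals, and there are $O(Ng^2)$ cuts. Blocks that are not localized have negligible probability. In both parts of the theorem, therefore,

$$\mathbb E\,\mathcal D\lesssim Ng^{2-3a}.$$

For the ring, Proposition 5 gives $\mathbb Eh_N\lesssim Ng^{3-3a}$. For the open chain, $\mathbb P(\mathcal D\ge1)\lesssim Ng^{2-3a}$, and $\mathcal D=0$ implies $h_N\lesssim Ng^A\le g^{A-2}$. Replacing $a$ by $a/4$ and $A$ by $A+3$ absorbs the constants and logarithms for small $g$. This proves Eqs. (3) and (4). ∎
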